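# Vine Copula Modeling with Discrete and Mixed Marginals: Only the Gaussian Pair-Copula Is Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines which pair-copulas allow efficient likelihood-based inference in vine copula models with discrete or mixed marginals. Among smooth pair-copulas with positive density, the Gaussian is the only one. For every other, it is NP-hard to approximate the likelihood within a factor exponential in the dimension, or to draw the latent variables, even if the vine contains only that copula and the independence copula. The difficulty is not confined to unusual observations. Once any absolutely continuous non-Gaussian pair-copula is used alongside Gaussian ones, likelihood evaluation, data augmentation and posterior simulation of a single parameter are as hard as worst-case lattice problems, on data generated by the model itself.

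## 1 Introduction

When the marginals of a copula model have point masses, the likelihood is an integral of the copula density over a rectangle. Its usual expression has $2^m$ terms for $m$ discrete coordinates. Pitt et al. (2006) and Smith and Khaled (2012) avoid this sum by data augmentation. Gunawan, Khaled and Kohn (2016) extend their approach to marginals with both discrete and continuous parts, and formulate it for an arbitrary copula. They propose vine copulas, simulated likelihood and pseudo-marginal methods as the next steps. Vines are natural candidates because their densities, and the conditional distributions needed for sequential proposals, are explicit (Joe, 1996; Bedford and Cooke, 2002; Aas et al., 2009). The basic question behind this program is whether the exponential cost can really be removed outside the Gaussian family, or only moved into a mixing time or a Monte Carlo variance.

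Later work has produced pseudo-marginal methods for Archimedean copulas (Gunawan et al., 2019), variational approximations for D-vines (Loaiza-Maya and Smith, 2019) and Markov chain Monte Carlo (MCMC) for conditional distributions of vines (Hanebeck et al., 2025). Derumigny et al. (2025) identify the pair-copula Bayesian networks whose densities need no integration. Panagiotelis et al. (2012) obtain a cheap likelihood by applying pair-copulas directly to discrete conditional distributions, which defines a different model. We know of no earlier complexity lower bound for the latent vine model. Inference is known to be hard for general Bayesian networks (Dagum and Luby, 1993), hybrid networks (Lerner and Parr, 2001) and diffusion priors (Gupta et al., 2024). Those proofs design conditional distributions to suit the reduction.

In contrast, our article lets the modeler choose the pair-copula and classifies the choices. Theorem 1 shows that every smooth non-Gaussian choice with positive density is intractable in the worst case. Theorem 2 shows intractability for data drawn from the model, with no smoothness assumption. Both apply to all algorithms, and each rests on a characterization of the Gaussian copula.

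Section 2 defines the model and the computational problems. Sections 3 and 4 state and explain the two theorems, and Section 5 concludes. Appendix A contains a lemma on building vines. Appendices B and C prove the theorems.

## 2 Defining the likelihood of a vine copula

For an absolutely continuous bivariate copula $C$ and $(W,V)\sim C$, write
$$h_w(v)=\Pr(V\le v\mid W=w),\qquad \tilde h_v(w)=\Pr(W\le w\mid V=v).$$
We call $C$ *regular* if it is twice continuously differentiable on $(0,1)^2$, its density is positive there, and every $h_w$ and $\tilde h_v$ maps $(0,1)$ onto itself. The Gaussian, Student $t$, Clayton ($\theta>0$), Gumbel, Frank and Joe copulas are regular, as are their rotations and finite mixtures. The independence copula is denoted by $\Pi$.

Let $\mathcal F$ be a class of pair-copulas. A *model over $\mathcal F$* consists of a regular vine on $m$ variables, a member of $\mathcal F$ on each edge in either orientation, and a list of rational cut points for each variable. Gaussian pair-copulas are specified by the sign of $\rho$ and a rational $\rho^2<1$. The latent vector $\boldsymbol U$ follows the resulting simplified vine copula, with density $c$. The cut points divide $(0,1)$ into cells, and $X_j$ records the cell $(a_j,b_j]$ containing $U_j$. The likelihood of one observation is
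$$L(\boldsymbol x)=\int_{a_1}^{b_1}\!\!\cdots\int_{a_m}^{b_m}c(\boldsymbol u)\,\mathrm d\boldsymbol u. \tag{1}$$

Only the observed cells enter (1). It is therefore also the likelihood under mixed marginals, in the sense of Gunawan et al. (2016), when each coordinate falls on a point mass.

Data augmentation needs draws of $\boldsymbol U$ given $\boldsymbol X$. We say that $\hat{\boldsymbol U}$ is a *latent draw with accuracy $\varepsilon$* if it can be coupled with an exact conditional draw $\boldsymbol U'$ so that $\Pr(\|\hat{\boldsymbol U}-\boldsymbol U'\|_\infty>\varepsilon)\le\varepsilon$. This asks less than convergence in total variation.

**Example 1 (running illustrative example).** For the Clayton copula with $\theta=1$, $h_w(v)=\{1+w(1/v-1)\}^{-2}$. On the odds scale $o=1/v-1$, this is the map $o\mapsto 2wo+w^2o^2$. The density of any vine built from this copula and $\Pi$ can be evaluated in $O(m^2)$ operations.

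## 3 The complexity of estimation

### 3.1 A dichotomy

**Theorem 1.**

(i) *For models over the Gaussian pair-copulas, an approximation of $L(\boldsymbol x)$ within a factor $1+\varepsilon$, and a latent draw with accuracy $\varepsilon$, can be computed in randomized time polynomial in the input length and $1/\varepsilon$.*

(ii) *Let $C$ be any regular non-Gaussian copula. There is $\gamma>0$ such that, for models over $\{C,\Pi\}$ with at most three cells per marginal, approximating $L(\boldsymbol x)$ within a factor $e^{\gamma m}$ is NP-hard. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm gives such an approximation, or a latent draw with accuracy $\gamma$. Under Gap-ETH, neither can be computed in time $2^{o(m)}$.*

Gap-ETH (Dinur, 2016) says that, for some $\varepsilon>0$, no randomized algorithm distinguishes in time $2^{o(n)}$ between satisfiable 3-CNF formulas with $O(n)$ clauses and those in which every assignment violates an $\varepsilon$ fraction of the clauses.

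Part (i) follows from known results on log-concave integration, and part (ii) is new. Under the stated assumptions, it implies that no MCMC scheme for the latent variables has both polynomial cost per step and polynomial mixing time. It also implies that no polynomial-time unbiased likelihood estimator has polynomially bounded relative variance. The copula $C$ is fixed, and may be arbitrarily close to a Gaussian copula or to independence.

### 3.2 Why the Gaussian copula is special

Attach many binary variables to a common set of latent variables $w_1,\dots,w_r$, as in the factor copulas of Krupskii and Joe (2013). Their observed frequency concentrates the conditional distribution near the solutions of an equation
$$h_{w_r}\circ\cdots\circ h_{w_1}(p)=p. \tag{2}$$
For a Gaussian copula these equations are linear in the normal scores. In particular, two distinct compositions of the same length never take the same value at an interior point.

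If two such compositions do meet, then equations (2) can force a variable to take one of two values, and can encode satisfiability. If they never meet, a theorem of Hölder gives a scale on which all the $h_w$ are affine. On that scale, either the equations define a non-convex set, which again encodes satisfiability, or the Darmois–Skitovich theorem shows that $C$ is Gaussian.

Non-convexity is a known source of hardness for real constraints when addition is supplied as a constraint (Bodirsky et al., 2012; see also Miltzow and Schmiermann, 2024). Here addition has to be recovered from the copula.

**Example 1 (continued).** On the odds scale, $h_{w_2}\circ h_{w_1}$ behaves like $4w_1w_2\,o$ as $o\to0$ and like $(w_1^2w_2)^2o^4$ as $o\to\infty$. The choice $(w_1,w_2)=(1/4,3/4)$ gives larger odds than $(1/2,1/4)$ for small $o$, and smaller odds for large $o$. The two compositions therefore meet, and the first case applies.

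## 4 Data generated by the model

The observations used to prove Theorem 1 are chosen by an adversary. A statistician may only need an algorithm that works for most observations from the model. We consider three such tasks. In each, the model and $\varepsilon$ are inputs, and probabilities include the randomness of $\boldsymbol X$.

(a) Given $\boldsymbol X$ drawn from the model, return $\hat L$ with $\Pr(|\hat L/L(\boldsymbol X)-1|>\varepsilon)\le\varepsilon$.

(b) Given $\boldsymbol X$ drawn from the model, return a latent draw with accuracy $\varepsilon$.

(c) Suppose the only unknown parameter is the sign $\theta$ of the correlation in one Gaussian pair-copula, with a uniform prior. Given $\boldsymbol X$ from the prior predictive distribution, return $\hat\theta$ such that $(\boldsymbol X,\hat\theta)$ is within $\varepsilon$ of $(\boldsymbol X,\theta)$ in total variation.

Task (c) asks for one posterior draw, by any method.

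The shortest independent vectors problem (SIVP) asks for $k$ linearly independent vectors in a $k$-dimensional lattice, with the longest as short as possible. It is a standard assumption in cryptography that polynomial-size circuits cannot approximate SIVP within any polynomial factor.

**Theorem 2.** *Let $C$ be any absolutely continuous non-Gaussian copula, and let $\mathcal F$ consist of $C$ and the Gaussian pair-copulas. Suppose that one of the tasks (a), (b), (c) can be performed for all models over $\mathcal F$ in randomized time polynomial in the input length and $1/\varepsilon$. Then polynomial-size circuits approximate SIVP within a factor $\tilde O(k^3)$ on every $k$-dimensional lattice.*

The proof shows that every non-Gaussian $C$ can produce a binary response whose probability is a non-monotone function of a latent normal variable. Many such responses locate that variable up to a choice between two values. If we also observe linear combinations of the latent variables, two independent posterior draws reveal a short integer relation among the columns of a random matrix. Finding such relations is hard (Ajtai, 1996).

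Using a second posterior draw to find a collision is an idea from cryptography (see Impagliazzo and Luby, 1989). Sampling through ratios of approximate probabilities goes back to Jerrum et al. (1986). Our way of turning a modular matrix into a real one is described by Vafa and Vaikuntanathan (2025).

## 5 Conclusion and discussion

With continuous marginals, every simplified vine has an explicit likelihood. Once point masses are allowed, the Gaussian is the only regular pair-copula that can be placed freely in a vine without making inference intractable. Polynomial-time guarantees for data augmentation, simulated likelihood or pseudo-marginal methods must therefore restrict the vine or its parameters.

Such restrictions can help. The multivariate Clayton copula is itself a vine, yet its rectangle probabilities are one-dimensional integrals. Our results do not cover vines truncated at a fixed level. They also do not prevent consistent estimation by other criteria, such as a composite likelihood. Theorem 2 uses Gaussian pair-copulas with freely chosen correlations, and we leave open whether it holds over $\{C,\Pi\}$ alone.

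## References

Aas, K., Czado, C., Frigessi, A. and Bakken, H. (2009). Pair-copula constructions of multiple dependence. *Insurance Math. Econom.* 44.

Ajtai, M. (1996). Generating hard instances of lattice problems. *STOC*.

Arora, S., Lund, C., Motwani, R., Sudan, M. and Szegedy, M. (1998). Proof verification and the hardness of approximation problems. *J. ACM* 45.

Bedford, T. and Cooke, R. (2002). Vines: a new graphical model for dependent random variables. *Ann. Statist.* 30.

Bodirsky, M., Jonsson, P. and von Oertzen, T. (2012). Essential convexity and complexity of semi-algebraic constraints. *Log. Methods Comput. Sci.* 8.

Dagum, P. and Luby, M. (1993). Approximating probabilistic inference in Bayesian belief networks is NP-hard. *Artificial Intelligence* 60.

Derumigny, A., Horsman, N. and Kurowicka, D. (2025). Restrictions of PCBNs for integration-free computations. arXiv:2510.03518.

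Dinur, I. (2016). Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC TR16-128.

Gentry, C., Peikert, C. and Vaikuntanathan, V. (2008). Trapdoors for hard lattices and new cryptographic constructions. *STOC*.

Gunawan, D., Khaled, M. and Kohn, R. (2016). Mixed marginal copula modeling. arXiv:1605.09101.

Gunawan, D., Tran, M.-N., Suzuki, K., Dick, J. and Kohn, R. (2019). Computationally efficient Bayesian estimation of high-dimensional Archimedean copulas with discrete and mixed margins. *Stat. Comput.* 29.

Gupta, S., Jalal, A., Parulekar, A., Price, E. and Xun, Z. (2024). Diffusion posterior sampling is computationally intractable. arXiv:2402.12727.

Hanebeck, A., Şahin, Ö., Havlíčková, P. and Czado, C. (2025). Sampling from conditional distributions of simplified vines. arXiv:2505.17706.

Impagliazzo, R. and Luby, M. (1989). One-way functions are essential for complexity based cryptography. *FOCS*.

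Jerrum, M., Valiant, L. and Vazirani, V. (1986). Random generation of combinatorial structures from a uniform distribution. *Theoret. Comput. Sci.* 43.

Joe, H. (1996). Families of $m$-variate distributions with given margins and $m(m-1)/2$ bivariate dependence parameters. *IMS Lecture Notes* 28.

Kagan, A., Linnik, Yu. and Rao, C. R. (1973). *Characterization Problems in Mathematical Statistics*. Wiley.

Krupskii, P. and Joe, H. (2013). Factor copula models for multivariate data. *J. Multivariate Anal.* 120.

Lerner, U. and Parr, R. (2001). Inference in hybrid networks: theoretical limits and practical algorithms. *UAI*.

Loaiza-Maya, R. and Smith, M. (2019). Variational Bayes estimation of discrete-margined copula models with application to time series. *J. Comput. Graph. Statist.* 28.

Lovász, L. and Vempala, S. (2006). Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. *FOCS*.

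Miltzow, T. and Schmiermann, R. (2024). On classifying continuous constraint satisfaction problems. *TheoretiCS* 3.

Navas, A. (2011). *Groups of Circle Diffeomorphisms*. University of Chicago Press.

Panagiotelis, A., Czado, C. and Joe, H. (2012). Pair copula constructions for multivariate discrete data. *J. Amer. Statist. Assoc.* 107.

Pitt, M., Chan, D. and Kohn, R. (2006). Efficient Bayesian inference for Gaussian copula regression models. *Biometrika* 93.

Schaefer, T. (1978). The complexity of satisfiability problems. *STOC*.

Smith, M. and Khaled, M. (2012). Estimation of copula models with discrete margins via Bayesian data augmentation. *J. Amer. Statist. Assoc.* 107.

Vafa, N. and Vaikuntanathan, V. (2025). Symmetric perceptrons, number partitioning and lattices. arXiv:2501.16517.

## Appendix A: Adding a variable to a vine

A *chain* in a regular vine is a sequence $e_1,\dots,e_r$ in which $e_1$ is a node of the first tree and $e_{s+1}$ is an edge of tree $s$ with endpoint $e_s$. Each step involves one new variable, so a chain lists variables $i_1,\dots,i_r$. Put $W_s=F(U_{i_s}\mid U_{i_1},\dots,U_{i_{s-1}})$, where $F$ denotes the conditional distribution function. The following construction is standard.

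**Lemma 1.** *Given a chain and pair-copulas $C^1,\dots,C^r$, the vine can be extended by a variable $V$, using these copulas and $\Pi$, so that*
$$\Pr(V\le v\mid \text{all earlier variables})=h^r_{W_r}\circ\cdots\circ h^1_{W_1}(v).$$
*Chains of the old vine are chains of the new one.*

*Proof.* Extend the chain until it lists all variables. This is possible because every node of a nontrivial tree lies on an edge. Join $V$ to $e_1$ in the first tree. The new edge is a node of the second tree; join it to $e_2$, and continue in this way. The nodes joined in tree $s+1$ share $e_s$, so the result is a regular vine.

The new edges are $(i_s,V\mid i_1,\dots,i_{s-1})$. Assign them $C^s$ for $s\le r$ and $\Pi$ for $s>r$. The formula is the usual recursion for conditional distribution functions (Joe, 1996). ∎

We call a variable added in this way a *leaf*. Leaves whose chains lie in the original vine are conditionally independent given the original variables.

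## Appendix B: Proof of Theorem 1

For part (i), the vine copula is Gaussian and its correlation matrix has determinant $\prod_e(1-\rho_e^2)$. On the normal scale, (1) is the integral of a log-concave density over a box. The eigenvalues of the correlation matrix and the sides of the box are at least $2^{-\mathrm{poly}}$ in the input length, and the box may be truncated at radius $2^{\mathrm{poly}}$. Log-concave integration and sampling take time polynomial in the dimension, $1/\varepsilon$ and the logarithms of these scales (Lovász and Vempala, 2006). Small likelihoods are reported on the log scale. Conditioning on continuous coordinates preserves normality, so the same argument covers mixed marginals.

For the rest of this appendix, $C$ is regular and non-Gaussian.

### B.1 Definable sets

Since $C\ne\Pi$, the open set $\{v:h_w(v)\ne v\text{ for some }w\}$ is nonempty. Let $I$ be one of its components, and fix a rational $p\in I$. Each endpoint of $I$ is $0$, $1$ or a fixed point of every $h_w$. Hence every $h_w$ restricts to an increasing homeomorphism of $I$. For $\boldsymbol w=(w_1,\dots,w_\ell)$, write $h_{\boldsymbol w}=h_{w_\ell}\circ\cdots\circ h_{w_1}$.

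**Lemma 2.** *Let $K\subset I$ be a compact interval.*

(i) *There are $\ell$ and a compact box $\Omega\subset(0,1)^\ell$ such that, for all $x,x'\in K$, some $\boldsymbol w\in\Omega$ has $h_{\boldsymbol w}(x)=x'$.*

(ii) *There is a compact box $\Omega'$ with $\{h_{\boldsymbol w}(p):\boldsymbol w\in\Omega'\}=K$.*

*Proof.* (i) For $x\in I$, the function $w\mapsto h_w(x)$ has mean $x$ and is not constant. So $h_a(x)<x<h_{a'}(x)$ for some $a,a'$. By continuity and the intermediate value theorem, $x$ has a neighborhood in which any point is sent to any other by some $h_w$ with $w$ between $a$ and $a'$. Cover $K$ by finitely many such neighborhoods. For large $\ell$, we can then move from any point of $K$ to any other in $\ell$ equal steps.

(ii) Let $K=[s,t]$. By (i), some box has an image containing $K$. Shrink it continuously towards a point with image $t$, until the minimum of the image equals $s$. Then shrink the new box towards a point with image $s$, until the maximum equals $t$. ∎

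A *system* has finitely many *map variables*, each ranging over a compact interval in $(0,1)$, and finitely many *point variables*, each ranging over a compact interval in $I$. Intervals of length zero give constants. There are finitely many constraints, of two types:

1. $h_w(x)=x'$, for a map variable $w$ and point variables $x,x'$.
2. A triple of point variables belongs to $\Lambda_K$ or $\tilde\Lambda_K$, where $K\subset(0,1)$ is a compact interval and
$$\Lambda_K=\{(h_w(p),h_v(p),h_{h_w(v)}(p)):w,v\in K\},$$
$$\tilde\Lambda_K=\{(h_w(p),h_v(p),h_{\tilde h_v(w)}(p)):w,v\in K\}.$$

A set is *definable* if it is the projection of the solution set of a system onto some of its point variables. Definable sets are compact.

A *word* is a composition of maps $h_w^{\pm1}$ whose subscripts are map variables. Equations between values of words can be written with constraints of type 1, by adding intermediate point variables with sufficiently large ranges.

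Let $G$ be the group of homeomorphisms of $I$ generated by the $h_w$. Let $G_0$ be the normal subgroup of elements having an expression whose exponents sum to zero. We use two facts.

- For each $g\in G_0$ there is a word $T$ that can take both the value $g$ and the value $\mathrm{id}$. Let the subscripts in such an expression for $g$ range over a common interval. Making them all equal gives the identity.
- $G_0$ is transitive on $I$. By Lemma 2(i), choose $\boldsymbol w,\boldsymbol w'$ of equal length with $h_{\boldsymbol w}(x)=x'=h_{\boldsymbol w'}(x')$, and take $h_{\boldsymbol w'}^{-1}h_{\boldsymbol w}$.

Call a subset of $I$ *split* if it is definable and is not an interval.

**Lemma 3.** *If a split set exists, then for some $s<t$ the relation $\{(t,s,s),(s,t,s),(s,s,t)\}$ is definable.*

*Proof.* A split set is compact, so it has a gap with endpoints $s<t$. Restricting the range to $[s,t]$ defines $\{s,t\}$. Choose $Q\in G_0$ with $Q(s)=t$. Let $T_1,T_2,T_3$ be words in separate variables, each able to equal $Q$ or $\mathrm{id}$. Impose $u_i\in\{s,t\}$ and
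$$T_i(Q^js)=Q^j(u_i)\quad(i=1,2,3;\ j=0,1,2),\qquad T_3T_2T_1(s)=t.$$
The first equations give $T_3T_2T_1(s)=Q^\nu s$, where $\nu$ is the number of $u_i$ equal to $t$. The sequence $Q^js$ is strictly increasing, so the last equation forces $\nu=1$. Conversely, if $\nu=1$, take $T_i=Q$ when $u_i=t$ and $T_i=\mathrm{id}$ otherwise. ∎

### B.2 Every regular non-Gaussian copula has a split set

**Lemma 4.** *If some $g\in G_0$ other than the identity has a fixed point in $I$, then a split set exists.*

*Proof.* Some component of $\{x:g(x)\ne x\}$ has an endpoint $x_0\in I$. Suppose it lies to the right of $x_0$; the other case is symmetric. Take $x_1$ in this component. Replacing $g$ by its inverse if necessary, we have $g(x_1)<x_1$, and so $g^n(x_1)\downarrow x_0$.

Choose $Q\in G$ with $Q(x_0)=g(x_1)$ and put $P=Qg^n$. Then $P(x_0)=g(x_1)$, and $P(x_1)<x_1$ for large $n$. Fix such an $n$ and set $x_2=P^{-1}(x_1)>x_1$.

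Let $T$ be a word able to equal $g$ or $\mathrm{id}$. Consider the definable set of $x\in[x_0,x_2]$ for which some value of $T$ satisfies
$$T(x)=x,\qquad T(x_1)=P(x).$$
It contains $x_0$, with $T=g$, and $x_2$, with $T=\mathrm{id}$. It does not contain $x_1$, because $P(x_1)\ne x_1$. ∎

We need two classical results.

*Hölder's theorem* (Navas, 2011, Section 2.2.4). Suppose a group of increasing homeomorphisms of an open interval acts freely, meaning that only the identity has a fixed point. Then the group, ordered by the value at any one point, is order-isomorphic to a subgroup of $(\mathbb R,+)$.

*The Darmois–Skitovich theorem* (Kagan et al., 1973, Chapter 3). If two linear forms in independent random variables are independent, then every variable with a nonzero coefficient in both is normal.

**Lemma 5.** *A split set exists.*

*Proof.* We suppose that none exists and show that $C$ is Gaussian.

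*Step 1: the maps $h_w$ are affine on some scale.* By Lemma 4, $G_0$ acts freely. Let $\tau:G_0\to\mathbb R$ be the embedding in Hölder's theorem. By transitivity, $\varphi(g(p))=\tau(g)$ defines a strictly increasing function on $I$, with $\varphi(p)=0$. Its image is an uncountable subgroup of $\mathbb R$, hence dense. So $\varphi$ has no jumps and is a homeomorphism onto $\mathbb R$.

Conjugation by $h_w$ is an order-preserving automorphism of $G_0\cong\mathbb R$, so it is multiplication by some $\alpha>0$. This $\alpha$ does not depend on $w$, because $h_w^{-1}h_{w'}$ belongs to the abelian group $G_0$. Writing $h_w(g(p))=(h_wgh_w^{-1})(h_w(p))$ gives
$$\varphi(h_w(x))=\alpha\varphi(x)+y(w),\qquad y(w):=\varphi(h_w(p)). \tag{3}$$
The function $y$ is continuous and nonconstant on $(0,1)$.

*Step 2: definable sets are convex on that scale.* Let $T_1,T_2$ be words of equal length with positive exponents. By (3), the equations
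$$T_1(p)=p,\qquad T_2(x')=p,\qquad T_1(x)=T_2(x'')$$
imply $\varphi(x'')=\varphi(x)+\varphi(x')$. By Lemma 2(i), they define this relation on any given compact ranges. We can therefore define integer linear forms in the $\varphi$-coordinates. By restricting their ranges, we can intersect a definable set with any polytope having integer normals.

Suppose the $\varphi$-image of a definable set contains two points but misses a point $\boldsymbol r$ between them. By compactness it misses a ball around $\boldsymbol r$. Intersect it with such a polytope that contains the segment and lies sufficiently close to it. Project onto a coordinate $j$ in which the two points differ. The projection contains both endpoints but not $r_j$, so it gives a split set. This contradiction proves convexity.

*Step 3: two linear identities.* By Step 2, the set
$$\varphi(\Lambda_K)=\{(y(w),y(v),y(h_w(v))):w,v\in K\}$$
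is convex. It has empty interior, because $\Lambda_K$ is a $C^1$ image of a square in $\mathbb R^3$ and $\varphi$ is a homeomorphism. Hence it lies in a plane.

For large $K$, the first two coordinates fill a nondegenerate square. The plane is then a unique graph over these coordinates, and does not change as $K$ grows. The same holds for $\tilde\Lambda_K$. Thus, on all of $(0,1)^2$,
$$y(h_w(v))=\lambda y(v)+\mu y(w)+\nu,\qquad y(\tilde h_v(w))=\lambda'y(w)+\mu'y(v)+\nu'. \tag{4}$$
Here $\lambda,\lambda'\neq0$, because $h_w$ and $\tilde h_v$ are onto and $y$ is nonconstant.

We claim that $\mu'\ne0$. The $C^1$ function $w\mapsto h_w(p)$ is nonconstant, so it is strictly monotone on some open interval $J_0$, and so is $y$. Suppose $\mu'=0$, and let $w\in J_0$. Then $y$ is constant on the interval $\{\tilde h_v(w):0<v<1\}$, which contains its mean $w$. This interval must therefore be $\{w\}$. It follows that $C(w,v)=wv$ for all $w\in J_0$ and all $v$. So $h_w=\mathrm{id}$ for $w\in J_0$, contradicting strict monotonicity.

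*Step 4: normality.* Let $(W,V)\sim C$. The variables $\xi_1=y(W)$ and $\xi_2=y(h_W(V))$ are independent, identically distributed and nondegenerate. The variables $y(V)$ and $y(\tilde h_V(W))$ are also independent. By (4), they are affine forms in $(\xi_1,\xi_2)$, in which $\xi_2$ has coefficients $1/\lambda$ and $\mu'/\lambda$.

The Darmois–Skitovich theorem shows that $\xi_2$ is normal, and hence so is $\xi_1$. Thus $(y(W),y(V))$ is bivariate normal. The independence of $y(V)$ and $y(\tilde h_V(W))$ also gives
$$\lambda'\operatorname{Cov}(y(W),y(V))=-\mu'\operatorname{Var}y(V)\neq0.$$
The first identity in (4) shows that this covariance is $-(\mu/\lambda)\operatorname{Var}\xi_1$, so $\mu\ne0$.

By (4), no point is then fixed by all the $h_w$, so $I=(0,1)$. The function $y$ is continuous and $y(W)$ is normal, so $y$ takes every real value. Put $v=p$ in the first identity of (4), and use $h_w(p)=\varphi^{-1}(y(w))$. This gives $y(\varphi^{-1}(r))=\mu r+\text{constant}$ for every real $r$. Hence $(\varphi(W),\varphi(V))$ is bivariate normal, and $C$ is Gaussian. ∎

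### B.3 From systems to likelihoods

A positive 1-in-3 formula is a list of triples of Boolean variables, called clauses. A clause is satisfied when exactly one of its entries is true. For some $\gamma_0>0$, it is NP-hard to distinguish satisfiable formulas with $M$ clauses from those in which every assignment violates at least $\gamma_0M$ clauses. This follows from the PCP theorem (Arora et al., 1998) and the clause-by-clause reduction from 3-SAT of Schaefer (1978), which has linear size.

*Proof of Theorem 1(ii).* By Lemmas 3 and 5, fix a system defining the relation of Lemma 3, with $u_1,u_2,u_3$ ranging over $[s,t]$. All constants below depend only on this system.

*Step 1: equations of the form (2).* We express the system in variables called *roots*.

- Each map variable is a root.
- Each point variable is replaced by $h_{\boldsymbol w}(p)$, where $\boldsymbol w$ is a block of roots ranging over the box in Lemma 2(ii).
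- Each constraint of type 2 receives a *linked pair* of roots $(w,v)\in K^2$. It becomes three equalities $h_\omega(p)=x'$, where $\omega$ is $w$, $v$, or the appropriate one of $h_w(v)$ and $\tilde h_v(w)$.

Every constraint is now an equality $A=x'$ between two compositions evaluated at $p$. For each one, add a new *testing block* $\boldsymbol w$, ranging over the box in Lemma 2(i) for an interval containing $p$ and the range of $x'$. Replace the equality by
$$h_{\boldsymbol w}(A)=p,\qquad h_{\boldsymbol w}(x')=p.$$
These equations imply $A=x'$ by injectivity. Conversely, they can be solved whenever $A=x'$.

Given a formula, take one block of roots for each Boolean variable. For each clause, take a copy of the system that uses the blocks of its variables as $u_1,u_2,u_3$, and has its own copies of all other roots. There are $O(M)$ roots and $O(M)$ equations.

*Step 2: the vine.* Order the roots as follows: linked pairs, blocks for point variables, map variables, testing blocks. Put a C-vine on them. Within a linked pair, place $w$ first for $\Lambda_K$ and $v$ first for $\tilde\Lambda_K$, and use the pair-copula that makes $(w,v)\sim C$. All other pair-copulas are $\Pi$.

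A C-vine has a chain listing $1,2,3,\dots$. For each $j$, it also has one listing $j,1,2,\dots,j-1,j+1,\dots$. Along the first chain, $W_s$ is the root itself, except at the second member of a linked pair, where it is $h_w(v)$ or $\tilde h_v(w)$. A chain of the second kind makes that second member itself available as $W_1$.

Each equation $T(p)=p$ uses distinct roots in increasing order, and only its first subscript can come from a linked pair. By Lemma 1, we can therefore attach a leaf $V$ with $\Pr(V\le p\mid\text{roots})=T(p)$, using only $C$ and $\Pi$.

Attach $N$ such leaves for each equation, where $pN$ is an integer. Give them the single cut point $p$. Observe $pN$ of them in the lower cell and the others in the upper cell.

*Step 3: the cells of the roots.* Let $\mathcal E$ be the sum, over the equations of one clause, of
$$p\log\frac{p}{T(p)}+(1-p)\log\frac{1-p}{1-T(p)}.$$
This function of the roots is continuous and nonnegative, and it vanishes exactly when all the equations hold.

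A *reading* assigns a truth value to each Boolean variable. It is *permitted* if it says true whenever the block's value $u$ exceeds $(s+2t)/3$, and false whenever $u<(2s+t)/3$. The configurations for which some permitted reading violates the clause form a closed set. Within the ranges of the roots, this set contains no zero of $\mathcal E$.

By compactness, we can enlarge each range slightly on both sides, to an interval in $(0,1)$ with rational endpoints, so that $\mathcal E\ge\kappa>0$ on this set. Use these endpoints as the cut points of the root, and observe its middle cell. Then
$$L=L_0\int_{\text{observed cells}}\exp\Big(-N\sum_{\text{clauses}}\mathcal E\Big)\,\mathrm dP, \tag{5}$$
where $P$ is the law of the roots. The factor $L_0$ is the product of $p^{pN}(1-p)^{(1-p)N}$ over all equations, and is a known rational number.

*Step 4: the gap.* Put $\Delta=N\kappa\gamma_0/4$. The configurations for which some permitted reading violates at least $\gamma_0M$ clauses contribute at most $L_0e^{-4\Delta M}$ to (5). In particular, $L\le L_0e^{-4\Delta M}$ if every assignment violates that many clauses.

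If the formula is satisfiable, all equations have a common solution in the original ranges. By uniform continuity, there is a cube of constant side around this solution, inside the observed cells, on which each clause has $\mathcal E\le\kappa\gamma_0/4$. The density of $C$ is positive, so this cube has probability at least $c_0^M$, where $c_0>0$ does not depend on $N$. Fix $N$ so that $\Delta\ge1$ and $e^{-\Delta}\le c_0$. Then $L\ge L_0e^{-2\Delta M}$.

Since $N$ is a constant, $m=O(M)$. For small $\gamma$, an approximation within $e^{\gamma m}$ therefore separates the two cases.

In the satisfiable case, the conditional probability that some permitted reading violates at least $\gamma_0M$ clauses is at most $e^{-2\Delta M}<1/4$. For small $\gamma$, a fixed finite table converts any point within $\gamma$ of a block into a permitted reading. A latent draw with accuracy $\gamma\le1/4$ thus gives, with probability at least $1/2$, an assignment violating fewer than $\gamma_0M$ clauses. This again separates the two cases.

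The reduction uses only finitely many rational constants, so $C$ need not be computable. It has $m=O(M)$, which gives the claim under Gap-ETH. ∎

## Appendix C: Proof of Theorem 2

In this appendix, $C$ is absolutely continuous and non-Gaussian. For $(W,V)\sim C$, put
$$H(y,z)=\Pr\{\Phi^{-1}(V)\le y\mid\Phi^{-1}(W)=z\}.$$

### C.1 A non-monotone response

**Lemma 6.** *There are $\tau$, with $\Phi(\tau)$ rational, and a rational vector $\boldsymbol v\in\mathbb R^2$ with $\|\boldsymbol v\|<1$, such that*
$$f(x)=\mathbb E\,H(\sqrt2\,\tau+z',z),\qquad (z',z)\sim N(x\boldsymbol v,\ I_2-\boldsymbol v\boldsymbol v^\top),$$
*is real analytic and nonconstant, and has a local extremum.*

*Proof.* Let $\bar H$ be the convolution of $H$ with the standard bivariate normal density. For each $z$, the function $\bar H(\cdot,z)$ is a continuous, strictly increasing distribution function.

Suppose there are no three collinear points at which the middle value of $\bar H$ is strictly above, or strictly below, both of the others. Then each level set $\{\bar H=\lambda\}$, $0<\lambda<1$, is convex. It is also the graph of a function of $z\in\mathbb R$, so it is a line. These lines do not meet, so $\bar H$ is a function of $y-\rho z$ for some $\rho$.

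Gaussian convolution is injective on bounded functions. Hence $H$ is also invariant, almost everywhere, under each translation along $(\rho,1)$. This says that $\Phi^{-1}(V)-\rho\,\Phi^{-1}(W)$ is independent of $W$. Dividing characteristic functions shows that it is normal, so $C$ is Gaussian, a contradiction.

Three such points therefore exist. Their line is not parallel to the $y$-axis, so it can be written as $(\sqrt2\,\tau,0)+r\boldsymbol e$, $r\in\mathbb R$. With $\boldsymbol v=\delta\boldsymbol e$, we have $f(r/\delta)\to\bar H((\sqrt2\,\tau,0)+r\boldsymbol e)$ as $\delta\to0$. So $f$ satisfies the same strict inequalities at three points when $\delta$ is small, and therefore has a local extremum.

The inequalities survive small changes that make $\boldsymbol v$ and $\Phi(\tau)$ rational. Finally, $f$ is analytic, being a Gaussian convolution of a bounded function restricted to a line. ∎

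Let $x^\circ$ be the extremum. Choose a compact interval $J$, with $x^\circ$ in its interior, whose endpoints have rational $\Phi$-values and in which $f'$ vanishes only at $x^\circ$. By analyticity, there are an integer $r\ge2$ and $c_1>0$ such that
$$|f(x)-f(x')|\ge c_1|x-x'|^r\quad\text{for }x,x'\in J\text{ on the same side of }x^\circ. \tag{6}$$
For $x\in J$, let $x^*$ be the point of $J$ on the other side of $x^\circ$ at which $f$ is closest to $f(x)$. Put $d(x)=x-x^*$. Then $|d(x)|\ge|x-x^\circ|$.

### C.2 The model and two posterior draws

Let $n=k^2$, $\eta=n^{-10r}$ and $N=\eta^{-3}$. Given a $k\times n$ matrix $A=(a_{ji})$ with entries in $[0,2]$, let $\bar{\boldsymbol a}_j$ be its $j$th row rounded to multiples of $\eta$. The model has the following variables.

1. Independent standard normal variables $x_1,\dots,x_n$. For $\Phi(x_i)$, the interval $\Phi(J)$ is one cell and all other cells have length at most $\eta$.
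2. For each $i$, $N$ pairs $(z',z)$, conditionally independent with law $N(x_i\boldsymbol v,I_2-\boldsymbol v\boldsymbol v^\top)$. Each pair is marginally standard bivariate normal. These variables have a single cell.
3. For $j\le k$, the variable $Z_j$ obtained by standardizing $\bar{\boldsymbol a}_j^\top\boldsymbol x+\eta\zeta_j$, where the $\zeta_j$ are independent standard normal. The variable $\Phi(Z_j)$ has $1/\eta$ equal cells.
4. For each pair $(z',z)$, a leaf with cut point $\Phi(\tau)$. It is joined to $z'$ by the Gaussian copula with $\rho=-1/\sqrt2$, and then to $z$ by $C$.

Before standardization, the variables in 1–3 are jointly normal with a nonsingular rational covariance matrix. They therefore have a Gaussian D-vine in which the members of each pair $(z',z)$ are adjacent. Its parameters are partial correlations, whose signs and rational squares are computable in polynomial time.

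Lemma 1 supplies the leaves. Given $(z',z)$, a leaf falls in its lower cell with probability $H(\sqrt2\,\tau+z',z)$. Given $\boldsymbol x$, the $N$ leaves of $x_i$ are thus independent Bernoulli trials with probability $f(x_i)$.

Single-cell marginals are only a convenience. Giving each a cut point sufficiently near zero changes the law of the data by $o(1)$.

Let $\boldsymbol X$ be the data. Draw a second latent vector from the conditional law given $\boldsymbol X$, independently of the first, and mark its components with primes. Each of the two vectors, together with $\boldsymbol X$, has the law of the model. Put $\sigma_i=1\{x_i>x^\circ\}$ and $S=\{i:\sigma_i\ne\sigma_i'\}$. Indices in $S$ have $x_i,x_i'\in J$, because $x_i$ and $x_i'$ lie in the same cell.

**Lemma 7.** *With probability $1-o(1)$, uniformly in $A$, the set $S$ is nonempty and*
$$\Big|\sum_{i\in S}a_{ji}\,d(x_i)\Big|=O(n^{-9})\qquad(j=1,\dots,k). \tag{7}$$

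*Proof.* Suppose we are told $f(x_i)$ when $x_i\in J$, and $x_i$ otherwise. The values of $f$ on the two sides of $x^\circ$ have overlapping densities. So the best guess of $\sigma_i$ succeeds with some probability $g_0<1$.

The observations in 1 and 4 are randomized functions of this information, independently over $i$. From them, the vector $\boldsymbol\sigma$ can be guessed with probability at most $g_0^n$. The observations in 3 take $\eta^{-k}$ values. A union bound over these values gives
$$\Pr(S=\varnothing)=\mathbb E\sum_{\boldsymbol s}\Pr(\boldsymbol\sigma=\boldsymbol s\mid\boldsymbol X)^2\le\mathbb E\max_{\boldsymbol s}\Pr(\boldsymbol\sigma=\boldsymbol s\mid\boldsymbol X)\le\eta^{-k}g_0^n=o(1).$$

With probability $1-o(1)$, all the $x_i,Z_j,\zeta_j$ and their primed versions are at most $2\sqrt{\log n}$ in absolute value. On this range $\Phi'\ge n^{-2}/3$, so two values in the same cell of length at most $\eta$ differ by at most $3n^2\eta$. It follows that
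$$\sum_i a_{ji}(x_i-x_i')=O(n^3\eta)\quad\text{for all }j,\qquad |x_i-x_i'|\le3n^2\eta\quad\text{when }x_i\notin J.$$

By Chebyshev's inequality, with probability $1-o(1)$ the observed frequency for every $i$ is within $\eta$ of both $f(x_i)$ and $f(x_i')$. If $x_i\in J$ and $i\notin S$, then (6) gives $|x_i-x_i'|=O(\eta^{1/r})$. If $i\in S$, the definition of $x_i^*$ gives $|f(x_i^*)-f(x_i')|\le4\eta$, and so $|x_i^*-x_i'|=O(\eta^{1/r})$. Since $\eta^{1/r}=n^{-10}$, combining these estimates proves (7). ∎

**Lemma 8.** *An algorithm as in Theorem 2, for any of the three tasks, gives a polynomial-time procedure with input $(A,\boldsymbol X)$ whose output can be coupled to equal $\boldsymbol\sigma'$ with probability $1-o(1)$.*

*Proof.* Consider adding a leaf with cut point $1/2$, joined to $x_i$ by the Gaussian copula with $\rho=1/\sqrt2$. The indicator $Y$ of its upper cell has $\Pr(Y=1\mid\boldsymbol x)=\Phi(x_i)$. Let $\boldsymbol X^-$ be the data before the addition, and let $\pi=\Pr(Y=1\mid\boldsymbol X^-)$. Each algorithm lets us simulate $Y$ given $\boldsymbol X^-$, with joint total variation error $O(\sqrt\varepsilon)$.

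*Task (b).* Draw the latent variables given $\boldsymbol X^-$, and return 1 with probability equal to the draw of $\Phi(x_i)$. The error is at most $2\varepsilon$.

*Task (c).* Give the new leaf correlation $\theta/\sqrt2$. Under the prior predictive distribution, $Y$ is a fair coin independent of $\boldsymbol X^-$, and $\Pr(\theta=1\mid\boldsymbol X^-,Y=1)=\pi$. Run the algorithm on $(\boldsymbol X^-,1)$ and return $1\{\hat\theta=1\}$. The error is at most $2\varepsilon$.

*Task (a).* Return 1 with probability $\hat L(\boldsymbol X^-,1)/\hat L(\boldsymbol X^-)$, truncated to $[0,1]$. On $\{\pi<\delta\}$, Markov's inequality shows that $\Phi(x_i)<2\delta$ with conditional probability at least $1/2$. As $\Phi(x_i)$ is uniform, $\Pr(\pi<\delta)\le4\delta$. The probability that $\pi\ge\delta$ and the numerator is inaccurate is at most $\varepsilon/\delta$. The denominator is inaccurate with probability at most $\varepsilon$. Take $\delta=\sqrt\varepsilon$.

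Now add $N$ such leaves to each $x_i$, one at a time, with $\varepsilon=(n^2N)^{-2}$. The total error is $o(1)$. The simulation uses only $(A,\boldsymbol X)$ and fresh randomness. We may therefore couple the simulated values with leaves generated from the second draw $\boldsymbol x'$.

With probability $1-o(1)$, their frequencies give every $\Phi(x_i')$ to within $\eta$, and every $|x_i'-x^\circ|$ is at least $n^{-2}$. The frequencies then determine $\boldsymbol\sigma'$. ∎

### C.3 The lattice problem

The short integer solution problem (SIS) gives a uniformly random matrix over $\mathbb Z_q$ with $k$ rows and polynomially many columns. It asks for a nonzero integer vector of norm at most $\beta$ in the kernel modulo $q$.

We use the following result of Gentry et al. (2008, Proposition 5.7). Let $\beta$ be polynomially bounded and let $q\ge\beta\,\omega(\sqrt{k\log k})$ be prime. Then solving SIS with non-negligible probability is at least as hard as approximating SIVP within $\beta\,\tilde O(\sqrt k)$ in the worst case.

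*Proof of Theorem 2.* Take $\beta=2k^{5/2}$ and a prime $q\in[n^2,2n^2]$. Let $[B_0\mid B_1]$ be an SIS instance, with $B_0$ square and $B_1$ having $n$ columns. With probability $1-o(1)$, $B_0$ is invertible. The matrix $B=B_0^{-1}B_1$ is then uniform.

Draw $\boldsymbol x$ first, and put $d_i=d(x_i)$ for $x_i\in J$. With probability $1-o(1)$, all these satisfy $|d_i|\ge n^{-2}$. For $x_i\notin J$, draw the entries $a_{ji}$ uniformly from $[0,1]$. For $x_i\in J$, put
$$a_{ji}=\frac{(B_{ji}+u_{ji})/q+\ell_{ji}}{n^4|d_i|},$$
where $B_{ji}\in\{0,\dots,q-1\}$, the $u_{ji}$ are uniform on $[0,1)$, and the $\ell_{ji}$ are uniform on $\{0,\dots,\lceil n^4|d_i|\rceil-1\}$, all independently.

Given $\boldsymbol x$, each entry lies in $[0,2]$ and is within $n^{-2}$ of the uniform law on $[0,1]$ in total variation. Hence $(A,\boldsymbol x)$ is within $kn\cdot n^{-2}+o(1)=o(1)$ of an independent pair.

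Generate $\boldsymbol X$ from $\boldsymbol x$ under the model for $A$, and apply Lemma 8. With probability $1-o(1)$, we obtain a nonempty set $S$ satisfying (7). Put $z_i=\operatorname{sign}(d_i)$ for $i\in S$, and $z_i=0$ otherwise. Multiplying (7) by $qn^4$ gives, for large $k$,
$$\Big|(B\boldsymbol z)_j+\sum_{i\in S}z_iu_{ji}+q\sum_{i\in S}z_i\ell_{ji}\Big|<1.$$
Thus $B\boldsymbol z\equiv\boldsymbol e\pmod q$ for an integer vector $\boldsymbol e$ with $\|\boldsymbol e\|_\infty\le n+1$. The vector $(-\boldsymbol e,\boldsymbol z)$ is nonzero, lies in the kernel of $[B_0\mid B_1]$, and has squared norm at most $k(n+1)^2+n\le\beta^2$.

It remains to account for finite precision. The numbers $d_i$ are needed only to within $\eta$. To generate $\boldsymbol X$ with total variation error $o(1)$, it suffices to know $\boldsymbol x$, the $\zeta_j$ and the functions $\Phi$ and $f$ to inverse polynomial accuracy, for arguments of size $O(\sqrt{\log n})$. The functions $\Phi$ and $f$ are Lipschitz, and $d$ is Hölder continuous by (6). Tables of polynomial size therefore suffice, and we build them into the circuit.

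We have obtained randomized polynomial-size circuits that solve SIS with probability $1-o(1)$. The cited reduction, followed by amplification and fixing of the random bits, gives polynomial-size circuits that approximate SIVP within $\beta\,\tilde O(\sqrt k)=\tilde O(k^3)$. ∎
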